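\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\RR}{\mathbb{R}^3}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\ns}[2]{\lVert #2\rVert_{\mathfrak{S}_{#1}}}
\newcommand{\nl}[2]{\lVert #2\rVert_{L^{#1}}}
\newcommand{\nb}[1]{\lVert #1\rVert_{\mathcal{B}}}
\newcommand{\nc}[1]{\lVert #1\rVert_{\mathcal{C}}}
\newcommand{\nx}[1]{\lVert #1\rVert_{\mathrm{Ex}}}
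\newcommand{\nq}[1]{\lVert #1\rVert_{\mathcal{Q}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{A short proof that two electrons do not bind in the Bogoliubov-Dirac-Fock model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Bogoliubov-Dirac-Fock approximation of QED, an electron polarises the Dirac sea and is trapped by this polarisation. Sok proved that two electrons have no ground state when the coupling constant $\alpha$ and the product $\alpha\log\La$ are small, $\La$ being a large smooth ultraviolet cut-off. We give a short variational proof of this theorem. It rests on one localisation inequality, and uses neither the self-consistent equation nor the non-relativistic limit.
\end{abstract}

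\section{Introduction and main results}

\begin{center}\textsc{The Dirac operator}\end{center}

In units where $\hbar$, the speed of light and the electron mass equal $1$, the free Dirac operator on $L^2(\RR,\mathbb{C}^4)$ is
\[
D_0=-i\balpha\cdot\nabla+\beta,
\]
where $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian matrices with square $1$ \cite{Th}. In Fourier space $|D_0|$ is the multiplication by $\jp{p}:=\sqrt{1+|p|^2}$. We call $P_+$ and $P_-$ the positive and negative spectral projectors of $D_0$. The second one represents the free Dirac sea.

\begin{center}\textsc{BDF model}\end{center}

The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} is the Hartree-Fock theory of QED without photons. Its mathematical framework was set up in \cite{BBHS,HLS1,HLS2,GLS}. A state is a density matrix $0\le P\le 1$, and the variable is $Q=P-P_-$. As in \cite{GLS,Sok2}, high momenta are damped by the \emph{smooth} cut-off
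\[
\mathbf{D}:=D_0\Big(1-\frac{\Delta}{\La^2}\Big).
\]
Without external field, the energy is formally
\[
\EE(Q)=\Tr(\mathbf{D}Q)+\frac{\alpha}{2}\iint\frac{\rho_Q(x)\rho_Q(y)-|Q(x,y)|^2}{|x-y|}\,dx\,dy,
\]
where $\alpha>0$ is the coupling constant and $\rho_Q$ is the density of $Q$. Its infimum over the states of charge $q$ is denoted by $E^0(q)$. Precise definitions are in Section~\ref{s:model}.

\begin{center}\textsc{Existence of minimizers}\end{center}

Working with a sharp cut-off, Hainzl, Lewin and S\'er\'e \cite{HLS2} showed that strict binding inequalities imply the existence of a minimizer, and Sok \cite{Sok1} checked these inequalities for a single electron in the vacuum. The mechanism is that of the polaron. Polarons do not bind to one another when their repulsion is strong, by a theorem of Frank, Lieb, Seiringer and Thomas \cite{FLST}. The corresponding statement for two BDF electrons is due to Sok \cite[Theorem 2]{Sok2}, and it is the one we reprove.

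\begin{theorem}\label{t:main}
There is $L_0>0$ such that $E^0(2)$ is not attained whenever $\alpha>0$, $\La\ge e$ and $\alpha\log\La\le L_0$.
\end{theorem}

\begin{remark}
The hypotheses in \cite{Sok2} are $\alpha\le\alpha_0$, $\La\ge\La_0$ and $\alpha\log\La\le L_0$, for some constants $\alpha_0,\La_0,L_0$. Theorem~\ref{t:main} gives that statement with $\alpha_0=L_0$ and $\La_0=e$.
\end{remark}

The only earlier proof that we know is that of \cite{Sok2}. It starts from the self-consistent equation and its Cauchy expansion, and passes to the Pekar-Tomasevich functional. There it needs the theorem of \cite{FLST} and the uniqueness and non-degeneracy of Pekar's minimizer. It then requires decay estimates for the orbitals and for the vacuum, and the integrability of the vacuum density. None of this is used below. We rely on the inequalities of Hardy and Kato, the integrality of the charge of a projector, and the continuity of pseudo-differential operators on Sobolev spaces.

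The argument is by contradiction. Put
\[
L:=\alpha\log\La,\qquad \la:=\alpha L .
\]
A minimizer has binding energy at least of order $\la^2$, and its electronic potential is large only near a bounded number of points, which we call centres. We cut out the part of the state that lies within a distance $R$ of the centres. Two choices make it easy to bound the cost of this operation by a multiple of $\la/R$.

First, we split $Q$ with the \emph{free} projectors $P_\pm$. The block $P_+QP_+$ has a non-negative interaction with itself. The other blocks are controlled by the kinetic energy of the positrons, and the off-diagonal ones act as a field of dipoles.

Second, the exterior localisation function is not constant near the centres: it grows like the distance to them divided by $R$. The energy that we discard then controls the dipole field in a weighted norm, and Hardy's inequality shows that this norm absorbs the long-range error terms. This replaces all decay estimates.

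The centres must form two distant groups, whose repulsion is of order $\alpha/R$. As $\la/\alpha=L$ is small, the state cannot be a minimizer.

\begin{remark}[Borrowed ideas]
The length scale $\la^{-1}$, the comparison of $\alpha/R$ with $\la/R$, and the treatment of fractional charges by concavity come from \cite{Sok2}. Part (i) of Lemma~\ref{l:energy} adapts Lieb's variational principle \cite{Lieb1} and the subadditivity of \cite{HLS2}. Part (ii) is a rough form of the energy asymptotics of \cite{Sok1,Sok2}, obtained here with a simpler test state. Localisation operators that commute with $P_\pm$ originate in \cite{HLS2}; see also \cite{LR}. That the off-diagonal blocks only feel the gradient of a potential is used in \cite{HLS1,GLS,Sok2}. Comparing a minimizer with its pieces is a common route to non-existence, see for instance \cite{FKN}, and our weight recalls the one in Lieb's ionisation bound \cite{Lieb2}.
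\end{remark}

\begin{remark}[Constants]
We always assume $\La\ge e$ and $L\le L_0$, and we decrease $L_0$ finitely many times. Note that $\alpha\le L$ and $\la\le L^2$. The letters $K,\kappa$ denote positive absolute constants which may change from line to line. We write $a\lesssim b$ for $a\le Kb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.
\end{remark}

Section~\ref{s:model} defines the model and states the \emph{a priori} estimates. They are proved in Section~\ref{s:apriori} with the tools of Section~\ref{s:tools}. Section~\ref{s:loc} contains the localisation inequality and the proof of Theorem~\ref{t:main}. Two technical lemmas are proved in Appendix~\ref{s:app}.

\section{Presentation of the model}\label{s:model}

\begin{notation}
The Fourier transform is unitary, and $\widehat A(p,q)$ is the kernel of an operator $A$ in Fourier space. We write $\tr$ for the trace on $\mathbb{C}^4$ and $|\cdot|$ for the Hilbert-Schmidt norm of a matrix. The spaces of bounded, Hilbert-Schmidt and trace-class operators are $\mathcal{B}$, $\mathfrak{S}_2$ and $\mathfrak{S}_1$. We set $A^{+-}:=P_+AP_-$, and so on, and
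\[
T:=|\mathbf{D}|=\jp{p}\Big(1+\frac{|p|^2}{\La^2}\Big).
\]
For $A\ge0$, $\Tr(TA)$ means $\Tr(T^{1/2}AT^{1/2})$. The Coulomb and exchange norms are
\[
\nc{\rho}^2=D(\rho,\rho):=4\pi\int\frac{|\widehat\rho(k)|^2}{|k|^2}\,dk,\qquad
\nx{A}^2:=\iint\frac{|A(x,y)|^2}{|x-y|}\,dx\,dy .
\]
\end{notation}

\subsection{The BDF energy}

Let $\mathcal{Q}$ be the space of self-adjoint operators with finite norm
\[
\nq{Q}:=\ns2{T^{1/2}Q}+\ns1{T^{1/2}Q^{++}T^{1/2}}+\ns1{T^{1/2}Q^{--}T^{1/2}} .
\]
The states form the convex set $\KK:=\{Q\in\mathcal{Q}:\ -P_-\le Q\le P_+\}$, and the charge is $\Tr_0Q:=\Tr Q^{++}+\Tr Q^{--}$. The density is defined by duality \cite[Proposition 2]{GLS}: it is the distribution of finite Coulomb norm, depending continuously on $Q\in\mathcal{Q}$, such that
\begin{equation}\label{e:dual}
\int V\rho_Q=\Tr_0(QV)\qquad\text{for all }V\in L^6\text{ with }\nabla V\in L^2 .
\end{equation}
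The energy and its infimum are
\begin{align*}
\EE(Q)&:=\Tr\big(T(Q^{++}-Q^{--})\big)+\frac\alpha2\big(\nc{\rho_Q}^2-\nx{Q}^2\big),\\
E^0(q)&:=\inf\{\EE(Q):\ Q\in\KK,\ \Tr_0Q=q\}.
\end{align*}
This is the problem studied in \cite{Sok2}. We shall use the following fact \cite{ASS}, \cite[Lemma 2]{HLS1}: if $P$ is an orthogonal projector and $P-P_-\in\mathfrak{S}_2$, then $\Tr_0(P-P_-)$ is an integer.

\subsection{Form of a minimizer}

We decompose any $Q\in\KK$ as
\[
Q=\G-\Pi+a+a^*,\qquad \G:=Q^{++},\quad \Pi:=-Q^{--},\quad a:=Q^{-+}.
\]
For $P=P_-+Q$ one has $P-P^2=\G+\Pi-Q^2$. Hence the constraint $0\le P\le1$ is equivalent to $Q^2\le\G+\Pi$, and it implies
\begin{equation}\label{e:blocks}
0\le\G\le1,\qquad 0\le\Pi\le 1,\qquad aa^*+\Pi^2\le\Pi .
\end{equation}
The operators $\G$ and $\Pi$ describe electrons and positrons. We put
\[
n:=\rho_\G,\qquad \sigma:=\rho_\Pi,\qquad v:=n*\frac1{|\cdot|},\qquad w(x,y):=n(x)n(y)-|\G(x,y)|^2 .
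\]
The pair density $w$ is non-negative by the Cauchy-Schwarz inequality. For a bounded function $g(x,y)$, the weighted repulsion of the electrons is
\[
W[g]:=\iint g(x,y)\frac{w(x,y)}{|x-y|}\,dx\,dy .
\]

\begin{lemma}\label{l:energy}
Let $\mu:=E^0(2)/2\ge0$. Then
\begin{enumerate}
\item[(i)] $\EE(Q)\ge\mu\min(\Tr_0Q,2)$ for every $Q\in\KK$;
\item[(ii)] $1-\mu\gtrsim\la^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:apriori}
A minimizer $Q$ for $E^0(2)$ satisfies $2\le\int n\le\Tr\big(T(\G+\Pi)\big)\le3$ and
\begin{equation}\label{e:apriori}
\Tr\big((T-1)\G\big)+\Tr(T\Pi)+\alpha W[1]\lesssim\la^2,\qquad \nl\infty v\lesssim\la .
\end{equation}
\end{lemma}

\section{Technical tools}\label{s:tools}

\subsection{Some inequalities}

The cut-off enters through the elementary estimate
\begin{equation}\label{e:log}
\int_{\RR}\frac{dp}{\jp p^2\,T(p)}\asymp\log\La .
\end{equation}
The inequalities of Hardy and Kato are $|x|^{-2}\le-4\Delta$ and $|x|^{-1}\le\frac\pi2|\nabla|$. The second one gives, for any $A$ and any $B\ge0$,
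\begin{equation}\label{e:kato}
\nx A^2\le\frac\pi2\ns2{T^{1/2}A}^2,\qquad \nl\infty{\rho_B*|\cdot|^{-1}}\le\frac\pi2\Tr(TB).
\end{equation}
Thus $\nc{\rho_B}\lesssim\Tr(TB)$. Splitting $T^{1/2}BT^{1/2}$ into its positive and negative parts, we get for any self-adjoint $B$
\begin{equation}\label{e:diag}
\nc{\rho_B}\lesssim\ns1{T^{1/2}BT^{1/2}} .
\end{equation}
By \eqref{e:kato} the energy is continuous on $\KK$. Since $Q^2\le\G+\Pi$ and $\alpha$ is small, we also have the stability bound of \cite{BBHS}:
\begin{equation}\label{e:stab}
\EE(Q)\ge\Big(1-\frac{\pi\alpha}4\Big)\Tr\big(T(\G+\Pi)\big)\ge\frac23\Tr\big(T(\G+\Pi)\big)\ge0 .
\end{equation}

Next, for $\ell\ge1$,
\[
\int_{|y|\le\ell}\frac{|u(y)|^2}{|y|}\,dy\lesssim\ell\,\langle u,(T-1)u\rangle .
\]
To see this, use $1/|y|\le\ell/|y|^2$ and Hardy's inequality for the part of $u$ with momenta $|p|\le1$, use Kato's inequality for the rest, and note that $T-1\gtrsim\min(|p|^2,|p|)$. Consequently, for all $x\in\RR$, $\ell\ge1$ and $0<r\le\infty$,
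\begin{equation}\label{e:pot}
v(x)\le K\ell\,\Tr\big((T-1)\G\big)+\frac1\ell\int_{B(x,r)}n+\frac1r\int n .
\end{equation}

\subsection{Localisation operators}

Let $R\ge1$. A smooth function $\chi:\RR\to[0,1]$ is called \emph{$R$-slow} if its derivatives of each order $k\ge1$ are bounded by $K_k/R$. Here $(K_k)$ is a fixed sequence, large enough for the explicit functions used below.

The Foldy-Wouthuysen transformation \cite{Th} is the unitary Fourier multiplier
\[
U(p):=\frac{\jp p+\beta D_0(p)}{\sqrt{2\jp p(\jp p+1)}},\qquad UD_0U^*=\beta|D_0| .
\]
To $\chi$ we associate the operator $X:=U^*\chi U$. It commutes with $P_\pm$ and $0\le X\le 1$. Together with the next lemma, this shows that $Q\mapsto XQX$ preserves $\KK$.

\begin{lemma}\label{l:comm}
If $\chi$ is $R$-slow, then $\nb{T^{1/2}\chi T^{-1/2}}\lesssim1$ and
\[
\nb{X-\chi}+\nb{T^{1/2}(X-\chi)T^{-1/2}}\lesssim\frac1R,\qquad \pm\big[X,[X,T]\big]\le\frac K{R^2}\,T .
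\]
\end{lemma}

\subsection{The density of a state}

The off-diagonal part of a state carries a field of dipoles, which depends almost locally on $a$.

\begin{lemma}\label{l:dipole}
There is a real-linear map $A\mapsto F[A]\in L^2(\RR,\RR)$, defined when $T^{1/2}A\in\mathfrak{S}_2$, such that
\begin{equation}\label{e:F}
\rho_Q=n-\sigma+\dv F[a]\quad\text{for all }Q\in\KK,\qquad \nl2{F[A]}\lesssim\sqrt{\log\La}\,\ns2{T^{1/2}A},
\end{equation}
and such that, for every $R$-slow function $\chi$,
\begin{equation}\label{e:Floc}
\nl2{F[\chi A]-\chi F[A]}+\nl2{F[A\chi]-\chi F[A]}\lesssim\frac1R\ns2A .
\end{equation}
\end{lemma}

We will often use that $\nc{\dv F}^2\le4\pi\nl2F^2$.

\subsection{The weighted interaction}

Fix $Q\in\KK$ with $\Tr\big(T(\G+\Pi)\big)\le3$, and write $F:=F[a]$. For bounded real functions $f,f'$ we set $(f\otimes f')(x,y):=f(x)f'(y)$ and
\begin{align*}
\rho[f]&:=f(n-\sigma)+\dv(fF),\\
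I[f\otimes f']&:=D\big(\rho[f],\rho[f']\big)-\iint f(x)f'(y)\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy .
\end{align*}
We extend $I$ linearly to finite sums of such products. The interaction energy of $Q$ is $\frac\alpha2I[1]$, and $I-W$ collects the terms that involve $a$ or $\Pi$. For $0\le f\le1$ these are measured by
\[
S(f):=\nl2{fF}^2+\nc{f\sigma}^2+\nx{\sqrt f\,a\sqrt f}^2 .
\]
Both $S(f)$ and $\nc{fn}$ are non-decreasing in $f$.

\begin{lemma}\label{l:vac}
For $0\le f\le1$ and for every $R$-slow function $\eta$,
\begin{align}
\big|(I-W)[f\otimes f]\big|&\lesssim\nc{fn}\sqrt{S(f)}+S(f),\label{e:product}\\
S(\eta)&\lesssim\log\La\,\Big(\Tr(T\eta\Pi\eta)+\frac1R\Tr\Pi\Big).\label{e:S}
\end{align}
In particular $S(1)\lesssim\log\La\,\Tr(T\Pi)$.
\end{lemma}

\begin{proof}
As $|\G(x,y)|^2\le n(x)n(y)$ and $|\Pi(x,y)|^2\le\sigma(x)\sigma(y)$, we have
\begin{equation}\label{e:sizes}
\nx{\sqrt f\,\G\sqrt f}\le\nc{fn},\qquad
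\nc{\rho[f]-fn}+\nx{\sqrt f(Q-\G)\sqrt f}\lesssim\sqrt{S(f)} .
\end{equation}
Expanding the two squares in $I[f\otimes f]$ gives \eqref{e:product}.

By \eqref{e:blocks}, $\ns2{T^{1/2}\eta a}^2\le\Tr(T\eta\Pi\eta)$ and $\ns2a^2\le\Tr\Pi$. The first term of $S(\eta)$ is therefore bounded by Lemma~\ref{l:dipole}, on comparing $\eta F$ with $F[\eta a]$. The second is at most $\int\eta^2\sigma\,(\sigma*|\cdot|^{-1})\lesssim\Tr(\eta\Pi\eta)$, by \eqref{e:kato}. Since $\eta(x)\eta(y)\le\eta(x)^2+K|x-y|/R$, the third is at most $\nx{\eta a}^2+K\ns2a^2/R$, and \eqref{e:kato} applies again.
\end{proof}

\section{Proofs of Lemmas \ref{l:energy} and \ref{l:apriori}}\label{s:apriori}

\subsection{Proof of Lemma \ref{l:energy} (i)}

Let $\overline E$ be the function that equals $E^0$ on $\mathbb{Z}$ and is affine between consecutive integers.

\paragraph{Lieb's variational principle.} We claim that
\begin{equation}\label{e:lieb}
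\EE(Q)\ge\overline E(\Tr_0Q)\qquad\text{for all }Q\in\KK .
\end{equation}
Let $P=P_-+Q$. Since $0\le P-P^2\le\G+\Pi$, we can write $P=P'+\sum_it_i\proj{u_i}$, where $P'$ is a projector, the $u_i$ are orthonormal in $\ker P'$, $0<t_i<1$, and
\[
\sum_it_i(1-t_i)\nl2{T^{1/2}u_i}^2<\infty .
\]
Rounding all $t_i$ with $i\ge i_0$ to the nearest integer changes $Q$ by an operator that tends to $0$ in $\mathcal{Q}$ as $i_0\to\infty$. By continuity we may assume that the sum is finite.

The quadratic form $A\mapsto\nc{\rho_A}^2-\nx A^2$ vanishes on each $\proj{u_i}$ and is non-negative on $\proj{u_1}+\proj{u_2}$. It is thus non-positive on $\proj{u_1}-\proj{u_2}$. In this last direction the charge is constant and the energy is concave, so we can move $t_1$ or $t_2$ to $\{0,1\}$ without raising the energy. After finitely many steps at most one $t_i$ is left. The energy is affine in it, and the values $0$ and $1$ give projectors, whose charges are consecutive integers. This proves \eqref{e:lieb}.

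\paragraph{Subadditivity.} Let $Q\in\KK$ have charge $1$. Take $\chi\in C_c^\infty(\RR,[0,1])$ equal to $1$ near $0$, let $X$ be associated with $\chi(\cdot/R)$, and put $Q_R:=XQX$. By Lemma~\ref{l:comm}, $X$ and $T^{1/2}XT^{-1/2}$ tend strongly to $1$ as $R\to\infty$, so $Q_R\to Q$ in $\mathcal{Q}$.

Let $X^y$ and $Q_R^y$ be the translates by $y$. For large $|y|$ we have $X^2+(X^y)^2\le1$, hence $Q_R+Q_R^y\in\KK$. As $|y|\to\infty$, translates tend weakly to $0$ for the Coulomb and exchange scalar products, so the energy of this state tends to $2\EE(Q_R)$. By \eqref{e:lieb}, $2\EE(Q_R)\ge\overline E(2\Tr_0Q_R)$. Letting $R\to\infty$ and minimizing over $Q$, we find $E^0(1)\ge\mu$.

\paragraph{Conclusion.} For a normalised $u\in\operatorname{Ran}P_+$ we have $\EE(\proj u)=\langle u,Tu\rangle$, so $\mu\le E^0(1)\le1$. By \eqref{e:stab}, $E^0\ge0$, and $E^0(q)\ge2\ge2\mu$ for $q\ge3$. Hence $\overline E(q)\ge\mu\min(q,2)$ for all integers $q$, and then for all real $q$.\qed

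\subsection{Proof of Lemma \ref{l:energy} (ii)}

We take the average of a one-electron state and a polarised vacuum. As $\KK$ is convex, no orthogonality between them is needed. Let $0<\tau\le\frac12$ and $0<t\le\alpha$.

\paragraph{The electron.} Fix a normalised $\varphi$ with $\widehat\varphi\in C_c^\infty(B(0,1))$ and put
\[
u:=U^*\big(\tau^{3/2}\varphi(\tau\,\cdot),0,0,0\big)\in\operatorname{Ran}P_+,\qquad V:=|u|^2*\frac1{|\cdot|} .
\]
Then $\nl2{\nabla u}\le\tau$, $\langle u,Tu\rangle\le1+K\tau^2$ and $\nl\infty V\lesssim\tau$. Since $\nabla U(p)$ is bounded, $\nl2{xu}\lesssim1/\tau$. Half of the mass of $u$ thus lies in a ball of radius $K/\tau$, and $\nl2{\nabla V}^2=4\pi\int V|u|^2\asymp\tau$.

\paragraph{The vacuum.} With $k=p-q$,
\[
|P_-(p)P_+(q)|^2=1-\frac{1+p\cdot q}{\jp p\jp q}
=\frac{|k|^2+|p\times k|^2}{\jp p\jp q\big(\jp p\jp q+1+p\cdot q\big)} .
\]
On the support of $\widehat V$ we have $|k|\le1$. There $T(q)\asymp T(p)$, and the last denominator is comparable to $\jp p^4$. Averaging over the direction of $p$ and using \eqref{e:log}, we obtain
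\[
H:=\ns2{T^{-1/2}V^{-+}}^2\asymp\nl2{\nabla V}^2\log\La\asymp\tau\log\La .
\]
Set $a:=-tT^{-1}V^{-+}$, so that $\ns2{aT^{1/2}}^2\asymp\ns2{T^{1/2}a}^2=t^2H\lesssim\la$. Then $B:=a+a^*$ has norm at most $\frac12$ and anticommutes with $P_+-P_-$. The operator
\[
\gamma:=B+2(P_+-P_-)B^2=a+a^*+2a^*a-2aa^*
\]
satisfies $\gamma^2=B^2+4B^4\le2B^2=\gamma^{++}-\gamma^{--}$. So $\gamma\in\KK$, and its charge is $0$.

\paragraph{The energy.} The kinetic energy of $\gamma$, $\ns2\gamma^2$ and $\alpha\nc{\rho_\gamma}^2$ are all at most $Kt^2H$, the last one by \eqref{e:diag} and \eqref{e:F}. By \eqref{e:dual},
\[
D(|u|^2,\rho_\gamma)=\Tr_0(\gamma V)\le-2tH+Kt^2H .
\]
By the Cauchy-Schwarz and Hardy inequalities, the exchange scalar product of $\proj u$ and $\gamma$ has modulus at most $2\tau\ns2\gamma\lesssim\tau^2+t^2H$. The direct and exchange terms of $\proj u$ cancel. Part (i), applied to a state of charge $\frac12$, now gives
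\[
\mu\le2\,\EE\Big(\frac{\proj u+\gamma}2\Big)\le1+K\tau^2+Kt^2H-\alpha tH .
\]
Taking for $t$ a small multiple of $\alpha$ yields $\mu\le1+K\tau^2-\kappa\la\tau$. It remains to take for $\tau$ a small multiple of $\la$.\qed

\subsection{Proof of Lemma \ref{l:apriori}}

We have $\Tr\G-\Tr\Pi=2$ and $\EE(Q)=2\mu\le2$. The first assertion follows from \eqref{e:stab}. Moreover
\[
\Tr\big((T-1)\G\big)+\Tr\big((T+1)\Pi\big)+\frac\alpha2I[1]=\EE(Q)-2\le0 .
\]
Let $Y$ be the sum on the left of \eqref{e:apriori}. Lemma~\ref{l:vac} and $\nc n^2\le3\nl\infty v$ give $Y\lesssim\sqrt{\la\nl\infty vY}+LY$. Using \eqref{e:pot} with $r=\infty$, we deduce
\[
Y\lesssim\la\nl\infty v\lesssim\la\Big(\ell\,Y+\frac1\ell\Big)\qquad\text{for all }\ell\ge1 .
\]
Taking for $\ell$ a small multiple of $1/\la$ proves both bounds in \eqref{e:apriori}.\qed

\section{Localisation of minimizers in Direct space}\label{s:loc}

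From now on we suppose that $Q$ is a minimizer for $E^0(2)$.

\subsection{The localisation inequality}

\paragraph{Centres.} Let $0<\eps<1$, to be fixed below, and $r:=9/(\eps\la)$. In \eqref{e:pot} take for $\ell$ a small multiple of $\eps/\la$; we have $\ell\ge1$ if $L_0$ is small in terms of $\eps$. By Lemma~\ref{l:apriori}, the first and last terms are then at most $\eps\la/3$. Hence
\begin{equation}\label{e:mass}
v(z)>\eps\la\quad\Longrightarrow\quad\int_{B(z,r)}n\ge\delta:=\kappa\eps^2 ,
\end{equation}
where we may assume $\delta\le1$. A subset of $\{v>\eps\la\}$ whose points are at least $2r$ apart has therefore at most $M:=3/\delta$ elements. Let $Z$ be a maximal such subset, and $d(x):=\dist(x,Z)$, the distance to the empty set being $+\infty$. By maximality,
\begin{equation}\label{e:outside}
v(x)\le\eps\la\qquad\text{whenever }d(x)\ge2r .
\end{equation}

\paragraph{Localisation functions.} Consider a partition $Z=Z_1\cup Z_2$, in which empty parts are allowed, and a number $R$ such that
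\begin{equation}\label{e:adm}
R\ge4r,\qquad \dist(Z_1,Z_2)\ge3R .
\end{equation}
Let $d_j:=\dist(\cdot,Z_j)$. Fix $0\le\xi\in C_c^\infty(B(0,1))$ with integral $1$, and define for $j=1,2$
\[
\theta_j:=\frac\pi2\,\xi*\min\Big(1,\frac{d_j+1}R\Big),\qquad \chi_j:=\cos\theta_j,\qquad \eta:=\sin\theta_1\sin\theta_2 .
\]
Distance functions are $1$-Lipschitz, so $\chi_1,\chi_2,\eta$ are $R$-slow whatever the set $Z$, and
\[
\min\Big(1,\frac{d_j}R\Big)\le\frac2\pi\theta_j\le\min\Big(1,\frac{d_j+2}R\Big).
\]
In particular $\chi_j$ vanishes where $d_j\ge R$, the supports of $\chi_1$ and $\chi_2$ are at least $R$ apart, and $\chi_j^2\ge\frac12$ where $d_j\le r$. We also have
\begin{equation}\label{e:eta}
\chi_1^2+\chi_2^2+\eta^2=1,\qquad \min\Big(1,\frac dR\Big)\le\eta\le\frac\pi2\,\frac{d+2}R .
\end{equation}

\begin{proposition}\label{p:loc}
There are absolute constants $\eps$ and $K_0$ such that, for $L_0$ small enough and under \eqref{e:adm},
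\begin{equation}\label{e:main}
\la^2\int\eta^2n+\alpha\,W[\chi_1^2\otimes\chi_2^2]\le K_0\,\frac\la R .
\end{equation}
\end{proposition}

We first deduce the theorem. The proposition is proved in Section~\ref{s:proofloc}.

\subsection{Proof of Theorem \ref{t:main}}

Now $\eps$, $\delta$ and $M$ are absolute constants. Put
\[
\G_j:=\G^{1/2}\chi_j^2\,\G^{1/2},\qquad m_j:=\Tr\G_j=\int\chi_j^2n .
\]
Then $\G_1+\G_2\le1$ and
\begin{equation}\label{e:pairs}
\iint\chi_i^2(x)\chi_j^2(y)\,w(x,y)\,dx\,dy=m_im_j-\Tr(\G_i\G_j).
\end{equation}
Let $R_0:=\max(4r,2K_0/\la)\asymp1/\la$. If $R\ge R_0$, then \eqref{e:main} gives $\int\eta^2n\le\frac12$, hence $m_1+m_2\ge\frac32$.

\paragraph{The centres are spread out.} Take $Z_1=Z$, $Z_2=\emptyset$ and $R=R_0$. Then $m_1\ge\frac32$, so $Z$ is not empty, and $m_1^2-\Tr\G_1^2\ge m_1^2-m_1\ge\frac34$. By \eqref{e:pairs} and \eqref{e:apriori},
\[
\frac{3/4}{\diam Z+2R_0}\le W[1]\lesssim\frac{\la^2}\alpha\lesssim\frac L{R_0} .
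\]
For small $L_0$ this forces $\diam Z\ge3MR_0$.

\paragraph{Two groups repel each other.} Now take $R:=\diam Z/(3M)\ge R_0$. Project $Z$ onto the line through two of its points at maximal distance. There are at most $M$ projections, so two consecutive ones are at least $3R$ apart. This gap splits $Z$ into non-empty sets $Z_1,Z_2$ that satisfy \eqref{e:adm}. By \eqref{e:mass}, $m_1,m_2\ge\delta/2$.

Let $s:=\Tr(\G_1\G_2)$. From $\G_1+\G_2\le1$ we get $\Tr\G_j^2\le m_j-s$, hence $s^2\le(m_1-s)(m_2-s)$ by the Cauchy-Schwarz inequality. This means
\[
s\le\frac{m_1m_2}{m_1+m_2}\le\frac23\,m_1m_2 .
\]
By \eqref{e:pairs},
\[
W[\chi_1^2\otimes\chi_2^2]\ge\frac{m_1m_2-s}{\diam Z+2R}\ge\frac{\delta^2}{12(3M+2)}\,\frac1R .
\]
Inserting this in \eqref{e:main} gives $\alpha\lesssim\la=\alpha L$, which is false for small $L_0$. So there is no minimizer.\qed

\subsection{Proof of Proposition \ref{p:loc}}\label{s:proofloc}

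In this proof $K$, $\kappa$ and the implicit constants do not depend on $\eps$, $Z$ or $R$. Note that $1/R\le\la$. We set
\[
m:=\int\eta^2n,\qquad b:=\Tr(T\eta\Pi\eta),\qquad g:=1-\chi_1^2\otimes\chi_1^2-\chi_2^2\otimes\chi_2^2 .
\]

\subsubsection{Comparison with the two pieces}

Let $X_0,X_1,X_2$ be associated with $\eta,\chi_1,\chi_2$, and $Q_j:=X_jQX_j\in\KK$. As $\sum X_j^2=1$, the charges of $Q_1$ and $Q_2$ add up to at least $2-\Tr(X_0\G X_0)$. Lemma~\ref{l:energy}~(i) gives
\begin{equation}\label{e:compare}
\EE(Q)=2\mu\le\EE(Q_1)+\EE(Q_2)+\mu\Tr(X_0\G X_0).
\end{equation}
(If one of the two charges exceeds $2$, use $\EE\ge0$ for the other piece.)

\paragraph{Kinetic energy.} By the IMS formula and Lemma~\ref{l:comm},
\[
\sum_{j=0}^2X_jTX_j=T-\frac12\sum_{j=0}^2\big[X_j,[X_j,T]\big]\le\Big(1+\frac K{R^2}\Big)T .
\]
So the kinetic energy of $Q$, minus those of $Q_1$ and $Q_2$, is at least
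\[
\Tr(X_0\G X_0)+\Tr(TX_0\Pi X_0)-KR^{-2}.
\]
The triangle inequality in $\mathfrak{S}_2$ and Lemma~\ref{l:comm} also give
\[
\Tr(X_0\G X_0)\ge\frac m2-\frac K{R^2},\qquad \Tr(TX_0\Pi X_0)\ge\frac b2-\frac K{R^2}.
\]

\paragraph{Direct and exchange terms.} Let $j\in\{1,2\}$. The blocks of $Q_j$ are $X_j\G X_j$, $X_j\Pi X_j$ and $X_jaX_j$. Since $\nq Q\lesssim1$, Lemma~\ref{l:comm} shows that
\begin{align*}
\ns2{T^{1/2}(X_jAX_j-\chi_jA\chi_j)}&\lesssim1/R\qquad\text{for }A=Q,\ a,\\
\ns1{T^{1/2}(X_jAX_j-\chi_jA\chi_j)T^{1/2}}&\lesssim1/R\qquad\text{for }A=\G,\ \Pi .
\end{align*}
By \eqref{e:kato}, \eqref{e:diag} and Lemma~\ref{l:dipole}, it follows that
\[
\nc{\rho_{Q_j}-\rho[\chi_j^2]}+\nx{Q_j-\chi_jQ\chi_j}\lesssim\frac{\sqrt{\log\La}}R .
\]
On the other hand, \eqref{e:sizes} and Lemmas~\ref{l:apriori} and~\ref{l:vac} give
\[
\nc{\rho[\chi_j^2]}+\nx{\chi_jQ\chi_j}\lesssim\nc n+\sqrt{S(1)}\lesssim\sqrt\la+\la\sqrt{\log\La}\lesssim\sqrt\la .
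\]
As $\alpha\sqrt{\log\La}=\sqrt\la$, the interaction energy of $Q_j$ differs from $\frac\alpha2I[\chi_j^2\otimes\chi_j^2]$ by at most $K(\la/R+L/R^2)\lesssim\la/R$.

We insert these estimates in \eqref{e:compare} and use $1-\mu\gtrsim\la^2$. The result is
\begin{equation}\label{e:step1}
\kappa\la^2m+\frac b2+\frac\alpha2I[g]\le K\frac\la R .
\end{equation}

\subsubsection{The long-range terms}

By \eqref{e:eta} we can write $g=2\,\eta\otimes\eta-\eta^2\otimes\eta^2+h$, where
\[
h(x,y):=\big(\eta(x)-\eta(y)\big)^2+\chi_1^2(x)\chi_2^2(y)+\chi_2^2(x)\chi_1^2(y).
\]
The first two terms of $g$ are covered by Lemma~\ref{l:vac}. For the third we claim that
\begin{equation}\label{e:long}
\big|(I-W)[h]\big|\lesssim\frac\la R+\sqrt{\frac MR}\,\nl2{\eta F}+M\nl2{\eta F}^2 .
\end{equation}
We may assume $Z\ne\emptyset$, since otherwise $h=0$. We have
\begin{equation}\label{e:h}
0\le h(x,y)\lesssim\frac{|x-y|^2}{(R+|x-y|)^2},\qquad h(x,y)\lesssim\frac{|x-y|^2}{(R+d(x))(R+d(y))} .
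\end{equation}
The first bound holds because $\eta$ is $R$-slow and the supports of $\chi_1,\chi_2$ are $R$ apart. It implies the second: $h(x,y)$ vanishes unless $d(x)\le R$ or $d(y)\le R$, and then both distances are at most $R+|x-y|$. From \eqref{e:eta} and from Hardy's inequality at each centre, we also have
\begin{equation}\label{e:hardy}
\frac1\eta\le\frac{R+d}d,\qquad \nl2{f/d}\le2\sqrt M\,\nl2{\nabla f}.
\end{equation}

Regard $F$ as an independent variable. Both sides of \eqref{e:long} are continuous in $F\in L^2$, so we may take $F\in C_c^\infty$. Integrating by parts,
\begin{align*}
(I-W)[h]={}&\iint h(x,y)\,\frac{\sigma(x)\sigma(y)-2n(x)\sigma(y)+|\G(x,y)|^2-|Q(x,y)|^2}{|x-y|}\,dx\,dy\\
&+2\iint h(x,y)\,(n-\sigma)(y)\,\frac{(x-y)\cdot F(x)}{|x-y|^3}\,dx\,dy\\
&+\iint h(x,y)\,F(x)\cdot\Theta(x-y)F(y)\,dx\,dy .
\end{align*}
Here $-\Theta(x)$ is the Hessian of $1/|x|$ for $x\neq0$, so $|\Theta(x)|\lesssim|x|^{-3}$. The Dirac mass in the distributional Hessian does not contribute, because $h(x,x)=0$. We bound the three lines in turn.

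\paragraph{Charges and exchange.} By \eqref{e:blocks} and \eqref{e:apriori}, $\int\sigma\lesssim\la^2$ and $\ns2{Q-\G}\lesssim\la$. As $h/|x-y|\lesssim1/R$, the first line is at most $K\la/R$ in modulus.

\paragraph{Charges against dipoles.} Put $f_y(x):=(R+|x-y|)^{-2}$. By \eqref{e:h} and $\int(n+\sigma)\le3$, the second line is at most $K\sup_y\int|F|f_y$ in modulus. By \eqref{e:hardy},
\[
\int|F|f_y\le\nl2{\eta F}\Big(\nl2{f_y}+2R\sqrt M\,\nl2{\nabla f_y}\Big)\lesssim\sqrt{\frac MR}\,\nl2{\eta F}.
\]

\paragraph{Dipoles against dipoles.} By \eqref{e:h}, the third line is at most $K\nc{\,|F|/(R+d)}^2$ in modulus. For every test function $f$, \eqref{e:hardy} gives
\[
\int\frac{|F|\,|f|}{R+d}\le\int\eta|F|\,\frac{|f|}d\le2\sqrt M\,\nl2{\eta F}\nl2{\nabla f}.
\]
By duality $\nc{\,|F|/(R+d)}^2\lesssim M\nl2{\eta F}^2$. This proves \eqref{e:long}.

\subsubsection{Conclusion}

Put $b':=b+\la/R$. By \eqref{e:S} and \eqref{e:apriori}, $\nl2{\eta F}^2\le S(\eta)\lesssim b'\log\La$. We apply \eqref{e:product} with $f=\eta$ and with $f=\eta^2\le\eta$, and add \eqref{e:long}:
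\begin{align*}
\frac\alpha2\big|(I-W)[g]\big|&\le K\sqrt{\la b'}\,\Big(\nc{\eta n}+\sqrt{M/R}\Big)+KMLb'\\
&\le\Big(\frac14+KML\Big)b'+K\la\Big(\nc{\eta n}^2+\frac MR\Big).
\end{align*}
Where $d\ge2r$ we have $v\le\eps\la$ by \eqref{e:outside}. Elsewhere $\eta\lesssim r/R\le1$ and $v\lesssim\la$. Therefore
\[
\nc{\eta n}^2\le\int\eta^2n\,v\le\eps\la m+K\la\frac rR\le\eps\la m+\frac K{\eps R} .
\]
Finally $g\ge h$ and $w\ge0$, so $W[g]\ge2W[\chi_1^2\otimes\chi_2^2]$. With these bounds, \eqref{e:step1} becomes
\[
(\kappa-K\eps)\la^2m+\Big(\frac14-KML\Big)b+\alpha W[\chi_1^2\otimes\chi_2^2]\le K\Big(M+\frac1\eps\Big)\frac\la R .
\]
We choose $\eps$ with $K\eps\le\kappa/2$, which fixes $M$, and then $L_0$ with $KML_0\le\frac14$. This gives \eqref{e:main}.\qed

\appendix

\section{Estimates}\label{s:app}

\subsection{Proof of Lemma \ref{l:comm}}

We use the standard continuity theorem for pseudo-differential operators \cite[Chapters 2 and 3]{Kum}. Say that a smooth matrix-valued amplitude $c(x,y,p)$ has order $\nu$ if
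\[
|\partial_{x,y}^i\partial_p^jc(x,y,p)|\le C_{ij}\jp p^{\nu-|j|}\qquad\text{for all multi-indices }i,j .
\]
Then the operator with kernel $(2\pi)^{-3}\int e^{ip\cdot(x-y)}c(x,y,p)\,dp$ is bounded from $H^s$ to $H^{s-\nu}$ for every $s$. Its norm is at most a constant, depending on $s$ and $\nu$, times a finite sum of the $C_{ij}$.

The amplitudes $\chi$, $U$ and $U^*$ have order $0$, and $T$ has order $3$ uniformly in $\La$. Write
\[
\chi(x)-\chi(y)=(x-y)\cdot\omega(x,y),\qquad \omega(x,y):=\int_0^1\nabla\chi\big(y+t(x-y)\big)\,dt .
\]
The function $\omega$ and each of its derivatives are $O(1/R)$. An integration by parts in $p$ shows that taking the commutator with $\chi$ replaces an amplitude $c$ by $i\omega\cdot\nabla_pc$. This lowers the order by one and gains a factor $1/R$.

On both $H^{1/2}$ and $H^{3/2}$, the operator $\chi$ thus has norm $O(1)$. The operator $X-\chi=U^*[\chi,U]$ has norm $O(1/R)$ on these spaces and on $L^2$. The norm bounds of the lemma follow, uniformly in $\La$, from
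\[
\nl2{T^{1/2}u}^2=(1-\La^{-2})\lVert u\rVert_{H^{1/2}}^2+\La^{-2}\lVert u\rVert_{H^{3/2}}^2 .
\]
Likewise $[X,[X,T]]=U^*[\chi,[\chi,T]]U$ has norm $O(R^{-2})$ from $H^{1/2}$ to $H^{-1/2}$. Since $\jp p\le T$, this gives the last bound.\qed

\subsection{Proof of Lemma \ref{l:dipole}}

Define a matrix-valued function $J[A]$ and the field $F[A]$ by
\[
\widehat{J[A]}(k):=\frac1{(2\pi)^{3/2}}\int\frac{\widehat A(p,p-k)}{\jp p+\jp{p-k}}\,dp,\qquad F[A]:=-2\operatorname{Im}\tr\big(\balpha J[A]\big).
\]
The bound in \eqref{e:F} follows from \eqref{e:log} and the Cauchy-Schwarz inequality in $p$.

Let $V$ be a real Schwartz function. As $|P_\pm(p)P_\mp(q)|\lesssim|p-q|/\jp p$, the operators $T^{-1/2}V^{\pm\mp}$ are Hilbert-Schmidt. The off-diagonal traces in \eqref{e:dual} can therefore be computed from the kernels:
\[
\int V\rho_Q=\int V(n-\sigma)+\frac2{(2\pi)^{3/2}}\operatorname{Re}\iint\widehat V(q-p)\tr\widehat a(p,q)\,dp\,dq .
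\]
From $D_0(p)\widehat a(p,q)=-\jp p\,\widehat a(p,q)$ and $\widehat a(p,q)D_0(q)=\jp q\,\widehat a(p,q)$ we get
\[
\tr\widehat a(p,q)=-\frac{(p-q)\cdot\tr\big(\balpha\,\widehat a(p,q)\big)}{\jp p+\jp q}.
\]
Hence $\rho_Q-n+\sigma=2\operatorname{Re}\big(i\dv\tr(\balpha J[a])\big)=\dv F[a]$.

It remains to prove \eqref{e:Floc}. Writing $(\jp p+\jp q)^{-1}=\int_0^\infty e^{-s\jp p}e^{-s\jp q}\,ds$, we have
\[
J[A](x)=\int_0^\infty\big(e^{-s|D_0|}Ae^{-s|D_0|}\big)(x,x)\,ds .
\]
Let $G_s$ be the convolution kernel of $e^{-s|D_0|}$. Then
\[
\big(J[\chi A]-\chi J[A]\big)(x)=\int_0^\infty\!\!\int G_s(x-y)\big(\chi(y)-\chi(x)\big)\big(Ae^{-s|D_0|}\big)(y,x)\,dy\,ds .
\]
By the Cauchy-Schwarz inequality in $y$, the $L^2$-norm of this function is at most
\[
\frac KR\,\ns2A\int_0^\infty\nl2{xG_s}\,ds .
\]
The integral is finite, since $\nl2{xG_s}\lesssim s\nl2{e^{-s\jp p}}\lesssim s^{-1/2}e^{-s/2}$ by Plancherel's formula. The term $J[A\chi]$ is treated in the same way, with the two variables exchanged.\qed

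\end{document}
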